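# Using a number-state maser to detect high-frequency relic gravitational waves: the optimal sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

A microwave field in a static magnetic field can detect GHz gravitational waves (GWs). We determine the best sensitivity of such a detector to an isotropic Gaussian background. The apparatus inside the magnet is arbitrary: it may be nonlinear or active, and may use any quantum state, feedback and measurement. We bound the detection probability, to all orders in the signal, by the energy stored in microwave fluctuations. A number state in a spherical cage attains the weak-signal bound, including its constant, in the short-wave limit. A second sharp bound gives the limit set by loss.

For 3 T, 0.4 m, 4.5 GHz, one year, and the energy that a 2 kW beam holds inside the magnet, an ideal detector reaches $h_c\simeq5\times10^{-32}$, and no apparatus goes below $4\times10^{-32}$. This is seven orders of magnitude beyond photon counting. In principle it closes the gap of 4–5 orders to the relic spectrum found by Tong, Zhang and Li. The same bounds show that a coherent beam gives none of this gain, and that closing the gap requires a quality factor above $10^{16}$.

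## I. INTRODUCTION

GWs are now studied in several bands: (1) ground-based interferometers observe mergers at $10$–$10^3$ Hz [1]; (2) pulsar timing gives evidence for a background at nHz [2]; (3) many detectors have been proposed for MHz to GHz [3]. Relic gravitational waves (RGWs) from the early universe are a main target in the last band.

One method there is the conversion of gravitons into photons in a static magnetic field [4]. Li and collaborators added a maser beam at the GW frequency [5]. Tong, Zhang and Li [6] estimated $h_{\min}\simeq5\times10^{-30}$ for a polarized beam limited by thermal noise, which is 4–5 orders short of their RGW spectrum. Such estimates omit the shot noise of the beam, and the scheme has been criticized [7]. Later work considered photon counting and resonant cavities [8, 9].

The known general limits cover restricted classes of detectors. D'Agnolo and Ellis [10] gave heuristic limits in terms of stored energy. They noted that a weak oscillating field added to a large background field has no classical advantage, and left its possible quantum advantage for later work. Guo et al. [11] extended the energetic quantum limit [12], with a cavity limit that assumes linear readout. For axions, Lasenby [13] bounded passive detectors by a sum rule and pointed out that it gives no bound for general states.

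On the quantum side, number states are known to stimulate conversion [14] and to be optimal for weak random displacements of one oscillator [15]. Optimal sensing has been studied for given linear channels [16, 17], for Markovian signals under arbitrary control [18], and at finite energy [19]. A magnet several wavelengths across poses a different problem. It has thousands of modes with correlated driving forces, and an apparatus inside it can act while a graviton is still crossing.

In this paper we solve that problem. The main new results are the energy bound, Eqs. (8) and (9), and the proof that its weak-signal constant is optimal. We also obtain the exact loss limit, using the environment argument of Ref. [20] and the entangled probe of Refs. [16, 20].

Section II describes the detector. Section III states the bounds and the schemes that attain them. Section IV applies them to RGWs, and Section V concludes. The derivations are in the Appendix.

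## II. THE MODEL OF THE DETECTOR

We set $\hbar=c=\epsilon_0=\mu_0=1$. A perfectly conducting cage $\Omega$, with the topology of a ball, has volume $V$ and diameter $D$. It lies in a uniform static field $\mathbf B$, and $U_B=B^2V/2$. Its real orthonormal modes satisfy $\nabla\times\mathbf e_m=\omega_m\mathbf b_m$ and $\nabla\times\mathbf b_m=\omega_m\mathbf e_m$. The microwave fields are

$$\mathbf b=\sum_m q_m\mathbf b_m,\qquad \mathbf e=-\sum_m p_m\mathbf e_m,\qquad [q_m,p_n]=i\omega_m\delta_{mn}.\tag{1}$$

The sums run over $\omega_m<\Lambda$, where $\Lambda$ is any cutoff above the signal band.

At GHz frequencies the walls fall freely, so the transverse-traceless gauge is appropriate [21]. As in Ref. [6], we keep the part of the GW coupling that is linear in $\mathbf B$:

$$H=\frac12\sum_m(q_m^2+p_m^2)+H_{\rm app}(t)+\sum_m f_m(t)q_m,\qquad f_m=\int_\Omega\mathbf M\cdot\mathbf b_m\,d^3x,\quad M_i=h_{ij}B_j.\tag{2}$$

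Here $H_{\rm app}$ describes everything else, including masers, membranes, gain media, qubits, reservoirs and the modes above $\Lambda$. Measurements and feedback are included as unitary operations on memories.

Our only condition on $H_{\rm app}$ is that it is independent of the GW and commutes with every $q_m$. The commutation holds for charges and spins in the Coulomb gauge and expresses Faraday's law. The initial state is independent of the GW and can be taken pure.

Let $\bar q_m(t),\bar p_m(t)$ be any prescribed classical field, such as a coherent maser beam. The fluctuation energy is

$$U(t)=\frac12\sum_m\left\langle(q_m-\bar q_m)^2+(p_m-\bar p_m)^2\right\rangle .\tag{3}$$

It includes the zero-point energy $U_0\simeq V\Lambda^4/8\pi^2$.

We write the isotropic, unpolarized background as a sum of packets $\alpha=(A,\mathbf n,u)$:

$$h_{ij}(t,\mathbf x)=\int dW_\alpha\,\epsilon^A_{ij}(\mathbf n)\,\phi(t-u-\mathbf n\cdot\mathbf x),\qquad \int d\alpha=\sum_{A=+,\times}\int\frac{d^2n}{4\pi}\int du .\tag{4}$$

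Here $dW_\alpha$ is real Gaussian white noise of variance $d\alpha$, and $\epsilon^A_{ij}\epsilon^{A'}_{ij}=2\delta^{AA'}$. The profile is $\phi=\dot\Phi$, where $\Phi$ is any smooth pulse of duration $\tau$. For a broad spectrum, $\tau$ is a few periods. With $\hat\phi=\int\phi\,e^{i\omega t}dt$ and $\langle h_{ij}h_{ij}\rangle=2\int h_c^2\,d\ln\omega$, we have

$$h_c^2(\omega)=\frac2\pi\,\omega|\hat\phi(\omega)|^2,\qquad s\equiv\max_\omega\frac{h_c^2(\omega)}{\omega^3}=\frac{h_c^2(\omega_0)}{\omega_0^3}.\tag{5}$$

The second relation defines the central frequency $\omega_0$. A packet stays in the cage for at most $L=D+\tau$. A run of duration $T\gg L$ receives all packets that cross the cage within $[0,T]$.

At the end, the apparatus reports whether a background was present. Let $P_d$ be the detection probability and $P_f$ the false-alarm probability. As in waveform detection [22], we bound

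$$\mathcal F=\sqrt{P_dP_f}+\sqrt{(1-P_d)(1-P_f)} .\tag{6}$$

If $\mathcal F$ is close to 1, then $P_d$ is close to $P_f$ and the experiment gives no information.

## III. SIGNALS PRODUCED BY GWs FROM ALL DIRECTIONS

### A. The limit set by the stored energy

Suppose that the average of Eq. (3), over the run and over the GW ensemble, is at most $U$ both with and without the background. Define

$$\boxed{\;\mathcal N_U=\frac{\pi^2}{2}\,\frac{h_c^2(\omega_0)}{\omega_0^3}\,B^2L\,U\,T .\;}\tag{7}$$

Then every apparatus, in a cage of any shape, satisfies

$$\mathcal F\ge1-\frac2\pi(1+\varepsilon)\,\mathcal N_U,\qquad \varepsilon^2=\frac{U_B}{6U}\int h_c^2\,d\ln\omega .\tag{8}$$

This holds to all orders in the signal, with no rotating-wave, Markov or short-wave approximation. In all our examples $\varepsilon<10^{-12}$. For a fixed apparatus and a weak background, the constant improves:

$$\mathcal F\ge1-\tfrac12\mathcal N_U+o(h_c^2).\tag{9}$$

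Thus a detector without false alarms has $P_d\le(4/\pi)(1+\varepsilon)\mathcal N_U$ always, and $P_d\le\mathcal N_U$ at leading order.

The coherent amplitude of the maser does not appear in these bounds, and neither does the volume of the cage in Eq. (7). The resource that counts is the fluctuation energy.

### B. A maser in a number state

Prepare one lossless mode with exactly $n$ photons, wait a time $\Delta t$, measure the photon number, and repeat. Report a signal if any result differs from $n$. There are no false alarms, and for $L\ll\Delta t\ll T$,

$$P_d=1-e^{-\mathcal N},\qquad \mathcal N=(2n+1)\Gamma_mT,\tag{10}$$

$$\Gamma_m=\frac{\pi h_c^2(\omega_m)}{4}\int\frac{d^2n}{4\pi}\,|\mathbf n\times\mathbf B|^2\left|\mathbf n\times\int_\Omega\mathbf b_m\,e^{i\omega_m\mathbf n\cdot\mathbf x}d^3x\right|^2 .\tag{11}$$

Take a spherical cage and a TM mode of angular momentum $l$, with azimuthal number $\pm l$ about $\mathbf B$. With $x=\omega_mD/2$, its rate obeys

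$$\Gamma_m\ge\zeta\,\frac{\pi^2h_c^2B^2D}{4\omega_m^2},\qquad \zeta=\left[1-\frac{l(l+1)}{x^2}\right]\left[1-\frac{l+3}{(l+1)(2l+3)}\right].\tag{12}$$

For $\omega_m=\omega_0$ and $U\simeq n\omega_0\gg U_0$, this gives

$$\frac{\mathcal N}{\mathcal N_U}\ge\zeta\,\frac{D}{D+\tau}.\tag{13}$$

The ratio tends to 1 when $D\gg\tau$ and $1\ll l\ll x$. **The constant $\pi^2/2$ in Eqs. (7) and (9) is therefore the best possible.** In this mode the photons travel nearly along diameters and at right angles to $\mathbf B$. For weak signals, no use of entanglement, amplification or fast control improves on it at equal energy.

### C. The limit set by the loss

Now let each mode lose energy at the rate $\kappa=\omega_0/Q$ into its own Ohmic reservoir. The reservoirs have any temperature, and the experimenter can neither prepare nor observe them. Then every apparatus, whatever its energy, satisfies

$$\mathcal F\ge e^{-\mathcal N_Q/2},\qquad \boxed{\;\mathcal N_Q=\frac{U_BT}{3\kappa}\int_0^\infty h_c^2\,d\omega .\;}\tag{14}$$

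The constant $1/3$ is also the best possible. At zero temperature it is approached by feeding each mode with one half of a two-mode squeezed beam, as the squeezing and $\Lambda$ grow.

## IV. THE SEARCH FOR RGWs

### A. Operation with finite energy and loss

Counting every photon produced in an empty sphere gives, for $\omega_0D\gg1$,

$$\mathcal N_0=T\sum_m\Gamma_m\simeq\frac14U_BDT\int_0^\infty h_c^2\,d\omega .\tag{15}$$

This is the usual Gertsenshtein yield, and it sets the single-photon limit [8, 10].

Now put $n$ photons in every mode and count only upward jumps. In the rotating-wave description of a cold reservoir, loss cannot cause such a jump. For $\kappa\Delta t\ll1$ the mean count is

$$\mathcal N=(n+1)\,e^{-n\kappa\Delta t}\,\mathcal N_0,\qquad U\le(2n+1)U_0 .\tag{16}$$

Take $\tau\le D$ and let $\Delta t$ be a large fixed multiple of $L$. Choose the largest $n\le1/\kappa\Delta t$ that the energy allows. Since $\mathcal N_Q=4\mathcal N_0/3\kappa D$ and $\mathcal N_U\propto(U/U_0)\mathcal N_0$, Eq. (16) reaches a fixed fraction of $\min(\mathcal N_U,\mathcal N_Q)$. The fraction depends only on the spectral shape and on $\Lambda/\omega_0$. The two bounds thus also fix the optimum, up to a constant, between the two regimes.

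### B. Sensitivity of a sample detector

We define $h_{\min}$ as the value of $h_c(\omega_0)$ for which the relevant $\mathcal N$ equals 1. A beam of power $P$ holds the energy $U=PD/c$ inside the magnet. For $L\simeq D$, Eq. (7) gives, in SI units,

$$h_{\min}=\frac{\hbar}{\pi BD}\left(\frac{2\mu_0\,\omega_0^3}{c\,P\,T}\right)^{1/2}.\tag{17}$$

The dependence $1/B\sqrt P$ is the one found in Ref. [6]. It holds, however, only for power carried by fluctuations.

We use the following parameters:

1) $B=3$ T, $D=0.4$ m and $\omega_0/2\pi=4.5$ GHz, as in Ref. [6]. For a sphere, $U_B=1.2\times10^5$ J.

2) $P=2$ kW, also as in Ref. [6], so that $U=2.7\,\mu$J.

3) $T=1$ yr, $\tau$ equal to two periods, and $\int h_c^2d\omega=\omega_0h_c^2(\omega_0)$.

Equation (17) then gives $4.8\times10^{-32}$. At this size $L/D=4/3$ and $x\simeq19$, and $l=4$ gives $\zeta\simeq0.8$. Table 1 lists the values that follow from the formulas.

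**Table 1.** Sensitivity of the sample detector.

| Detector | Eq. | $h_{\min}$ |
|---|---|---|
| Empty cage, every photon counted | (15) | $1.7\times10^{-24}$ |
| Best apparatus with $Q=10^5$ | (14) | $2.9\times10^{-26}$ |
| Best apparatus with $Q=10^9$ | (14) | $2.9\times10^{-28}$ |
| Lossless number state, $U=2.7\,\mu$J | (10), (12) | $5.4\times10^{-32}$ |
| Limit for any apparatus, $U=2.7\,\mu$J | (7) | $4.2\times10^{-32}$ |

### C. Comparison with RGWs

The RGW model of Ref. [6] has $h(\nu)=\sqrt2\,h_c=8\times10^{-32}$ at 4.5 GHz, so $h_c=5.7\times10^{-32}$. The lossless number state gives about one count per year from it. A background at the nucleosynthesis bound, $\Omega_gh_0^2\simeq10^{-6}$ [3], has $h_c=2.8\times10^{-31}$ and gives about 27 counts.

The sensitivity quoted in Ref. [6] refers to a relative bandwidth of $10^{-5}$ and corresponds to $h_c\simeq1.6\times10^{-27}$. The ideal number state improves on this by a factor of $3\times10^4$.

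A coherent beam, in contrast, cannot reach even the quoted value. Write $U=(2\bar n+1)U_0$ and take $\Lambda=3\omega_0$, so that $U_0=8.6\times10^{-20}$ J. Equation (7) gives

$$h_{\min}\ge\frac{2\times10^{-25}}{\sqrt{2\bar n+1}} .\tag{18}$$

The quoted value would need $\bar n\simeq10^4$, whereas a coherent beam adds nothing to $\bar n$ at any power or polarization.

### D. What an experiment would require

The ideal detector is far beyond present technique. It holds $n\simeq10^{18}$ photons, while the stimulated-emission experiment of Ref. [14] used $n=4$. Once photons are lost during the run, downward jumps are useless, which costs a factor $\sqrt2$ in $h_{\min}$. By Eq. (14), any scheme with this magnet needs $Q\gtrsim3\times10^{16}$ to reach the RGW model.

For other magnets, reaching the nucleosynthesis bound at 4.5 GHz in one year requires both

$$B^2LU\gtrsim3\times10^{-7}\ {\rm T^2\,m\,J},\qquad U_B\,Q\gtrsim1\times10^{20}\ {\rm J}.\tag{19}$$

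A cage holding 10 GJ of magnetic energy would therefore need $Q\sim10^{10}$.

## V. CONCLUSION AND DISCUSSION

We have found the optimal sensitivity of a maser and a static magnet to a GHz background. It is given by Eq. (7) when energy is the constraint and by Eq. (14) when loss is the constraint. Both bounds hold for arbitrary apparatus, and neither constant can be lowered. The quantum advantage suggested in Ref. [10] therefore exists: the optimal count rate grows linearly with the fluctuation energy, and no faster.

The results have three limitations. First, they concern the coupling (2) to a classical background, and do not cover the direct action of GWs on elastic matter or on the stress of the microwave field. Second, the energy bound is shown to be sharp only for weak signals and short waves; at finite signal, Eq. (8) carries an extra factor $4/\pi$. Third, when both constraints matter we have the optimum only up to a constant.

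The gap of Ref. [6] can thus be closed in principle with the same magnet and stored energy. Doing so requires both conditions on energy and loss to be met, and raising the power of a coherent maser helps with neither.

## APPENDIX: DERIVATION OF THE BOUNDS AND THE COUNT RATES

### 1. The energy bound

*Use of Faraday's law.* Define $\mathbf K$ like $\mathbf M$, with $\Phi$ in place of $\phi$. Put $F_m=\int_\Omega\mathbf K\cdot\mathbf b_m\,d^3x$, so that $\dot F_m=f_m$. Apply to the state the unitary operator $\exp(\frac i2\sum F_mq_m)$. It commutes with $H_{\rm app}$ and equals 1 at $t=0$ and $t=T$. Up to a c-number, the interaction becomes

$$\frac12\sum_m(f_mq_m-\omega_mF_mp_m).$$

The tangential part of $\mathbf e_m$ vanishes on the wall, so $\omega_mF_m=\int_\Omega(\nabla\times\mathbf K)\cdot\mathbf e_m\,d^3x$. For one packet, $\nabla\times\mathbf K=-\mathbf n\times\mathbf M$. The interaction is therefore $\int dW_\alpha V_\alpha(t)$, with

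$$V_\alpha(t)=\frac12\int_\Omega\phi(t-u-\mathbf n\cdot\mathbf x)\,(\epsilon^A\mathbf B)\cdot(\delta\mathbf b+\mathbf n\times\delta\mathbf e)\,d^3x .\tag{A1}$$

Here $\delta\mathbf b$ and $\delta\mathbf e$ are the deviations from the classical field in Eq. (3). The c-numbers that we have dropped change only the phase of the state.

The transformation shifts $p_m$ by $\omega_mF_m/2$. Let $\mathbb E$ denote the GW average. By Bessel's inequality, the mean energy of this shift is at most

$$\frac18\,\mathbb E\int_\Omega|\nabla\times\mathbf K|^2d^3x=\frac{U_B}{6}\int h_c^2\,d\ln\omega=\varepsilon^2U .$$

By the triangle inequality, the transformed state has mean fluctuation energy at most $(1+\varepsilon)^2U$.

*Sum over packets.* For any state $\psi$ with fluctuation energy $U_\psi$, let $\tilde{\mathbf b}(\mathbf k)=\int_\Omega e^{i\mathbf k\cdot\mathbf x}\,\delta\mathbf b\,\psi\,d^3x$, and define $\tilde{\mathbf e}$ likewise. The vectors $\epsilon^+\mathbf B$ and $\epsilon^\times\mathbf B$ are orthogonal to each other and to $\mathbf n$, and both have length $|\mathbf n\times\mathbf B|\le B$. Extending $u$ to the whole line and using Parseval's theorem gives

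$$\int d\alpha\,\|V_\alpha\psi\|^2\le\frac{B^2}{4}\int\frac{d^2n}{4\pi}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,|\hat\phi|^2\left\|\mathbf n\times\left[\tilde{\mathbf b}(\omega\mathbf n)+\mathbf n\times\tilde{\mathbf e}(\omega\mathbf n)\right]\right\|^2 .$$

Each $\mathbf k=\omega\mathbf n$ occurs twice, with $\mathbf n=\pm\mathbf k/k$, so the cross terms cancel. Using Eq. (5) and then Parseval's theorem in space, we get

$$\int d\alpha\,\|V_\alpha\psi\|^2\le\frac{B^2}{32\pi}\int d^3k\,\frac{h_c^2(k)}{k^3}\left(\|\tilde{\mathbf b}\|^2+\|\tilde{\mathbf e}\|^2\right)\le\frac{\pi^2}{2}\,sB^2U_\psi .\tag{A2}$$

*Overlap of the states.* Let $\psi_0$ and $\psi_h$ be the states without and with the GW, and let $\mathcal U_h$ be the propagator for $\psi_h$. Then

$$\frac{d}{dt}\langle\psi_0|\psi_h\rangle=-i\int dW_\alpha\,\langle V_\alpha\psi_0|\psi_h\rangle .$$

Gaussian integration by parts [23] states that $\mathbb E[dW_\alpha\,G]=d\alpha\,\mathbb E[\delta G/\delta W_\alpha]$. Duhamel's formula gives

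$$\frac{\delta\psi_h(t)}{\delta W_\alpha}=-i\int_0^t\mathcal U_h(t,t')\,V_\alpha(t')\,\psi_h(t')\,dt' .$$

Together these give the exact identity

$$1-\mathbb E\langle\psi_0|\psi_h\rangle_T=\int d\alpha\int_0^T\!dt\int_0^t\!dt'\;\mathbb E\,\big\langle V_\alpha(t)\psi_0(t)\big|\,\mathcal U_h(t,t')V_\alpha(t')\psi_h(t')\big\rangle .\tag{A3}$$

The integrand has modulus at most $X_\alpha(t)Y_\alpha(t')$, where $X_\alpha=\|V_\alpha\psi_0\|$ and $Y_\alpha^2=\mathbb E\|V_\alpha\psi_h\|^2$. Both functions vanish outside the same interval of length $L$. On such an interval, the operator of indefinite integration has $L^2$ norm $2L/\pi$ [24]. The Cauchy–Schwarz inequality in $\alpha$ and Eq. (A2) now give

$$\left|1-\mathbb E\langle\psi_0|\psi_h\rangle_T\right|\le\frac{2L}{\pi}\left(\int\! d\alpha\,dt\,X_\alpha^2\int\! d\alpha\,dt\,Y_\alpha^2\right)^{1/2}\le\frac2\pi(1+\varepsilon)\,\mathcal N_U .$$

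Let $\Pi$ project on the answer "signal present". Inserting $1=\Pi+(1-\Pi)$ and applying Cauchy–Schwarz to each term gives $|\mathbb E\langle\psi_0|\psi_h\rangle|\le\mathcal F$. This proves Eq. (8).

For Eq. (9), divide Eq. (A3) by the squared amplitude of the background and let the amplitude tend to zero. With $V_\alpha$ rescaled accordingly, $\mathcal U_h^\dagger V_\alpha\psi_0$ converges in norm. The vector $V_\alpha\psi_h$ is bounded by Eq. (A2) and so converges weakly to $V_\alpha\psi_0$. We may therefore replace $Y_\alpha$ by $X_\alpha$ at leading order. The double time integral becomes $\frac12(\int X_\alpha dt)^2\le\frac L2\int X_\alpha^2dt$, and Eq. (9) follows.

### 2. The number state in a sphere

In one cycle the mode is displaced by $\beta=-i\sqrt{\omega_m/2}\int f_me^{i\omega_mt}dt$. The correlation function of $f_m$ vanishes for lags beyond $L$. Hence $\mathbb E|\beta|^2=\Gamma_m\Delta t+O(1)$ for large $\Delta t$, where $\Gamma_m$ is $\omega_m/2$ times the two-sided spectrum of $f_m$. Equations (4) and (5) turn this into Eq. (11).

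The photon number is unchanged with probability

$$|\langle n|e^{\beta a^\dagger-\beta^*a}|n\rangle|^2=1-(2n+1)|\beta|^2+O\big((n+1)^2|\beta|^4\big).$$

Cycles separated by an idle time $L$ are independent, which gives Eq. (10). With loss, reaching $n+1$ photons at order $|\beta|^2$ requires that none is lost, which gives Eq. (16).

This apparatus is allowed by Eq. (2). Three impulsive couplings linear in $q_m$, a quarter period apart, swap the mode with an auxiliary oscillator, on which the state can be prepared and measured.

For a TM mode of the sphere,

$$\mathbf b_m=I^{-1/2}j_l(\omega_mr)\,\mathbf X(\hat{\mathbf r}),\qquad I=\int_0^{D/2}j_l^2(\omega_mr)\,r^2dr,$$

where $\mathbf X\propto\mathbf r\times\nabla\,{\rm Re}\,Y_{ll}$ has unit norm on the unit sphere. The plane-wave expansion shows that the Fourier integral in Eq. (11) equals $4\pi i^lI^{1/2}\mathbf X(\mathbf n)$. Thus

$$\Gamma_m=\pi^2h_c^2B^2\,I\int|\mathbf X|^2\sin^2\theta\,d^2n .\tag{A4}$$

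The azimuthal average of $|\mathbf X|^2$ is proportional to $\sin^{2l-2}\theta\,(1+\cos^2\theta)$. With this weight the mean of $\cos^2\theta$ is $(l+3)/[(l+1)(2l+3)]$, which gives the second factor of $\zeta$.

For the radial integral put $S(x)=xj_l(x)$ and $w=1-l(l+1)/x^2$, so that $S''+wS=0$. Differentiation verifies that

$$\int_0^xS^2dx'=\tfrac12\left(xS'^2+xwS^2-SS'\right).$$

The wall condition is $S'(x)=0$, so $I=DwS^2/4\omega_m^2$. Where $w>0$, the function $S^2+S'^2/w$ has derivative $-S'^2w'/w^2\le0$ and tends to 1 at infinity. Hence $S^2\ge1$ at the wall, which proves Eq. (12).

Equation (A4) also holds for the other azimuthal numbers, and for TE modes on using $\mathbf e_m$ in place of $\mathbf b_m$. For $x\gg1$, the WKB approximation gives $I\simeq D\sqrt w/4\omega^2$ and $D\sqrt w/2\pi$ radial modes per unit $\omega$. There are $2(2l+1)$ families for each $l$, over which $\sin^2\theta$ averages to $2/3$. Integrating over $l<x$ gives $\sum\Gamma_m\simeq(\pi/48)B^2D^4\int h_c^2d\omega$, which is Eq. (15).

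### 3. The loss bound

Represent each reservoir by a transmission line whose incoming wave $y_m$ carries the power $y_m^2$. Then

$$\dot q_m=\omega_mp_m,\qquad \dot p_m=-\omega_m(q_m+f_m)-\kappa p_m+2\sqrt\kappa\,y_m+i[H_{\rm app},p_m],$$

where $H_{\rm app}$ now excludes these lines. For every accessible observable, the GW is equivalent to displacing $y_m$ by $-\omega_mf_m/2\sqrt\kappa$. The mean number of quanta in this displacement is

$$N=\frac{1}{4\pi\kappa}\sum_m\omega_m^2\int_0^\infty|\hat f_m(\omega)|^2\,\frac{d\omega}{\omega}.$$

The displaced and undisplaced vacua have overlap $e^{-N/2}$. Hence $\mathcal F\ge\mathbb E\,e^{-N/2}\ge e^{-\mathbb EN/2}$. A thermal state is a mixture of coherent states, each with the same modulus of overlap, and $\mathcal F$ is jointly concave in $P_d$ and $P_f$. The inequality therefore holds at any temperature.

Since $\omega_mf_m=\int_\Omega(\nabla\times\mathbf M)\cdot\mathbf e_m\,d^3x$, Bessel's inequality gives, for one packet,

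$$\sum_m\omega_m^2|\hat f_m|^2\le\omega^2|\hat\phi|^2\,|\mathbf n\times\mathbf B|^2\,V .$$

Summing over packets and using Eq. (5) gives $\mathbb EN\le\mathcal N_Q$, which proves Eq. (14). The $\mathbf e_m$ are complete among divergence-free fields, so $\mathbb EN/\mathcal N_Q\to1$ as $\Lambda\to\infty$ and $T/L\to\infty$.

To attain the bound at zero temperature, attach to each mode a second line with rate $\kappa'$. At each frequency the annihilation operators obey $c_{\rm out}=\mathcal Rc_{\rm in}+\mathcal Ty$, with

$$\mathcal T=\frac{-2\sqrt{\kappa\kappa'}}{\kappa+\kappa'-i(\omega-\omega_m^2/\omega)},\qquad |\mathcal R|^2+|\mathcal T|^2=1 .$$

Prepare $c_{\rm in}$ and a lossless idler $v$ in a two-mode squeezed vacuum. Then $c_{\rm in}-v^\dagger=e^{-r}(c_0-v_0^\dagger)$, where $c_0$ and $v_0$ are in vacuum. The accessible combination

$$z=\frac{c_{\rm out}-\mathcal Rv^\dagger}{\mathcal T}=y+\frac{\mathcal R}{\mathcal T}\,e^{-r}(c_0-v_0^\dagger)$$

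is a canonical annihilation operator. Count its quanta in finitely many wave-packet modes that carry all but an arbitrarily small part of $\mathbb EN$, and let $r\to\infty$. Then $P_f\to0$, while $P_d$ comes arbitrarily close to $1-\mathbb Ee^{-N}$. For a weak signal this equals $\mathbb EN$ at leading order, so the constant in Eq. (14) is sharp.
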